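\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\begin{center}
\textbf{\large Riemannian length from symplectic balls: an elementary proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bro\'ci\'c showed that the length of curves in a closed Riemannian manifold $N$ is determined by relative symplectic embeddings of two balls into the unit disc-cotangent bundle $D^*N$. His proof uses wrapped Floer homology. We give a short, self-contained proof in which the only topological tool is Brouwer's fixed point theorem. We rotate the two balls in opposite directions by less than a quarter turn, and compare the actions of their centers along one bounded solution of an ordinary differential equation.
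\end{abstract}

\section{Introduction}

Let $(N,g)$ be a closed Riemannian manifold of dimension $n$, identified with the zero section of $T^*N$, and let $\W$ be a bounded open neighborhood of $N$. Write $B^{2n}(r)\subset\R^n\times\R^n$ for the open ball of radius $r$, with coordinates $(x,y)$. Its \emph{real part} is $\{y=0\}$ and its \emph{imaginary part} is $\{x=0\}$. Given $q_0\neq q_1$ in $N$, we call a symplectic embedding
$$e=e_0\sqcup e_1:B^{2n}(r_0)\sqcup B^{2n}(r_1)\to\W$$
\emph{adapted to $(q_0,q_1)$} if $e^{-1}(N)$ is the union of the two real parts and $e^{-1}(T^*_{q_0}N\cup T^*_{q_1}N)$ is the union of the two imaginary parts. The two centers are then sent to $q_0$ and $q_1$, and we number the balls so that $e_i(0)=q_i$. In \cite{Br23}, Bro\'ci\'c used such embeddings to measure curves.

\begin{definition}
For $q_0\neq q_1$, let $\rho_\W(q_0,q_1)$ be the supremum of $\pi r^2/2$ over the embeddings adapted to $(q_0,q_1)$ with $r_0=r_1=r$. Put $\rho_\W(q,q)=0$. For a piecewise smooth curve $\gamma:[a,b]\to N$, put
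$$L_{\rho_\W}(\gamma)=\sup\sum_{i=1}^{k}\rho_\W(\gamma(t_i),\gamma(t_{i+1})),$$
the supremum being over all partitions $a=t_1<\dots<t_{k+1}=b$.
\end{definition}

Our purpose is to give an elementary proof of the main theorem of \cite{Br23}, which concerns $D^*N=\{p\in T^*N\mid\|p\|_g<1\}$.

\begin{theorem}[Bro\'ci\'c]\label{Main}
For every closed Riemannian manifold $(N,g)$ and every piecewise smooth curve $\gamma:[a,b]\to N$,
$$L_{\rho_{D^*N}}(\gamma)=\int_a^b\|\gamma'(t)\|_g\,dt.$$
\end{theorem}

A curve, together with any ball centered on it, lies over one component of $N$. We therefore assume from now on that $N$ is connected.

The inequality $\geq$ comes from an explicit embedding. The difficulty is in the inequality $\leq$. In \cite{Br23} it is obtained by applying the monotonicity theorem for minimal surfaces to a holomorphic half-strip. That half-strip is produced by the isomorphisms between wrapped Floer homology and the Morse homology of the path space, after the points have been put in general position.

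Our argument goes as follows. A ball of radius $r$ supports a radial Hamiltonian of height almost $\pi r^2/4$ which turns every point by less than $\pi/2$. Its time-one map therefore takes no point of the real part to the imaginary part, except for the center. We use such a Hamiltonian on the first ball and the negative of such a Hamiltonian on the second. Exactly one trajectory then goes from $N$ to each fiber $T^*_{q_i}N$, and the two actions differ by almost $(\pi r_0^2+\pi r_1^2)/4$. On the other hand, these actions are critical values of two functions on a Euclidean space, which are joined by a family of functions parametrized by a shortest geodesic. One bounded gradient line of the family shows that they differ by at most $d_g(q_0,q_1)$. No holomorphic curves, homology, minimax or genericity arguments are needed.

\subsection{Other results}

We also recover the packing inequality \cite[Proposition 1.1]{Br23} in full.

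\begin{proposition}\label{Packing}
If $e:B^{2n}(r_0)\sqcup B^{2n}(r_1)\to D^*N$ is adapted to $(q_0,q_1)$, then $\pi r_0^2+\pi r_1^2\leq4d_g(q_0,q_1)$.
\end{proposition}

It will follow from a statement about Hamiltonians. A \emph{chord} of a Hamiltonian $H$ on a cotangent bundle is a trajectory $z$ of its flow, defined on $[0,1]$, with $z(0)$ in the zero section. Its \emph{action} is
$$\A_H(z)=\int z^*\lambda-\int_0^1H(z(t))\,dt,\qquad\lambda=p\,dq.$$

\begin{proposition}\label{Actions}
Let $H:T^*N\to\R$ be smooth with compact support in $D^*N$, and let $q_0\neq q_1$. Then $H$ has chords $z_0,z_1$ with $z_i(1)\in T^*_{q_i}N$ and
$$\A_H(z_1)-\A_H(z_0)\leq d_g(q_0,q_1).$$
\end{proposition}

Proposition \ref{Actions} is not new in substance. It can be deduced from the graph selector of Sikorav, Chaperon \cite{Ch91} and Oh \cite{Oh97}, which is constructed by a homological minimax; see \cite[Section 2]{PPS03}. We do not use the selector, and prove the proposition directly.

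The other ingredients also have a history. The generating function of Section \ref{GF} is Chaperon's \cite{Ch84}; see \cite{Ro18} for a detailed account. Its existence over closed manifolds is due to Laudenbach and Sikorav \cite{LS85,Si87}, and the reduction to Euclidean space is Chekanov's trick, as in Brunella \cite{Bru91}. Lemma \ref{Trajectory} is a finite-dimensional form of the energy estimate for continuation trajectories, and bounded gradient lines of functions of this type were used by Conley and Zehnder \cite{CZ83}. Testing a ball with a slow radial Hamiltonian is the method of Hofer and Zehnder \cite{HZ90}, which Lisi and Rieser \cite{LR20} adapted to relative embeddings. The embedding in Lemma \ref{Lower} is the one from \cite{Br23}. What this note adds is the reduction of Proposition \ref{Packing} to Proposition \ref{Actions}, which I have not found in the literature, and the short route to the latter.

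\subsection{Structure of the paper}

Section \ref{Prelim} fixes signs and constructs the generating function. In Section \ref{Gradient} we find the bounded gradient line. Section \ref{PropProofs} contains the proofs of the two propositions, and Section \ref{MainProof} the lower bound and the proof of Theorem \ref{Main}. Apart from Brouwer's theorem, we use only textbook facts about manifolds, geodesics and ordinary differential equations.

\section{Preliminaries}\label{Prelim}

\subsection{Hamiltonian flows}

We take $\omega=-d\lambda$ and $i_{X_H}\omega=dH$, so that Hamilton's equations are $\dot q=\partial_pH$, $\dot p=-\partial_qH$. Let $H$ have compact support and flow $\phi^t$. Cartan's formula gives $\mathcal{L}_{X_H}\lambda=d(\lambda(X_H)-H)$, and hence
\begin{equation}\label{Exact}
(\phi^\tau)^*\lambda-\lambda=d\alpha,\qquad\alpha=\int_0^\tau(\lambda(X_H)-H)\circ\phi^t\,dt.
\end{equation}
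The value of $\alpha$ at a point is the action of the trajectory of duration $\tau$ which starts there.

\subsection{Generating functions}\label{GF}

For $\xi=(u,w)\in\R^\nu\times\R^\nu$ put $Q(\xi)=\frac12(|u|^2-|w|^2)$. The symbol $\nabla$ always denotes the gradient in $\xi$.

\begin{definition}
Let $V$ be $\R^m$ or $N$. A \emph{generating function} for $H:T^*V\to\R$ is a smooth function $S(q,\xi)=Q(\xi)+R(q,\xi)$ on some $V\times\R^{2\nu}$, with $dR$ bounded, which has the following property. Whenever $\nabla S(q,\xi)=0$, there is a chord $z$ of $H$ with
$$z(1)=\partial_qS(q,\xi)\in T^*_qV\qquad\text{and}\qquad\A_H(z)=S(q,\xi).$$
\end{definition}

\begin{lemma}\label{Flat}
Every $K\in C_c^\infty(T^*\R^m)$ has a generating function.
\end{lemma}

\begin{proof}
Write $\phi^{1/k}(x,y)=(X,Y)$ for the time-$1/k$ map of $K$. For a large integer $k$, the map $(x,y)\mapsto(X,y)$ has derivative everywhere within $1/2$ of the identity, so it is a diffeomorphism of $\R^{2m}$. With $\alpha$ as in \eqref{Exact} for $K$ and $\tau=1/k$, we can thus define a smooth compactly supported function $G$ by
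$$G(X,y)=\alpha(x,y)-y\cdot(X-x).$$
Since $d\alpha=Y\cdot dX-y\cdot dx$, we have $dG=(Y-y)\cdot dX+(x-X)\cdot dy$.

For $x_0,\dots,x_k,y_1,\dots,y_k\in\R^m$ put
$$S=\sum_{j=1}^k\big(y_j\cdot(x_j-x_{j-1})+G(x_j,y_j)\big).$$
We use the linear coordinates $q=x_k$ and $\xi=(u,w)$, where
$$u_j=\frac{y_j+(x_j-x_{j-1})}{\sqrt2},\qquad w_j=\frac{y_j-(x_j-x_{j-1})}{\sqrt2}.$$
Then $S=Q+R$ with $R=\sum G(x_j,y_j)$, and $dR$ is bounded because $dG$ is.

Define $\bar x_j,\bar y_j$ by $\phi^{1/k}(\bar x_j,y_j)=(x_j,\bar y_j)$. The formula for $dG$ gives
$$dS=\sum_{j=1}^k(\bar x_j-x_{j-1})\cdot dy_j+\sum_{j=1}^{k-1}(\bar y_j-y_{j+1})\cdot dx_j-y_1\cdot dx_0+\bar y_k\cdot dx_k.$$
If $\nabla S=0$, all terms except the last vanish, that is, $\bar x_j=x_{j-1}$, $\bar y_j=y_{j+1}$ and $y_1=0$. The $k$ trajectories from $(\bar x_j,y_j)$ to $(x_j,\bar y_j)$ then fit together into a chord $z$, which ends at $(x_k,\bar y_k)=(q,\partial_qS)$. Moreover, the $j$-th summand of $S$ equals $\alpha(\bar x_j,y_j)$, so $S=\A_K(z)$.
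\end{proof}

\begin{lemma}\label{Closed}
Every $H\in C_c^\infty(T^*N)$ has a generating function.
\end{lemma}

\begin{proof}
Embed $N$ smoothly in some $\R^m$. Let $C=N\times\R^m\subset T^*\R^m$, and let $\Pi:C\to T^*N$ be the restriction of covectors. It maps the closed submanifold $TN\subset\R^m\times\R^m$ diffeomorphically onto $T^*N$. Extend $H\circ\Pi|_{TN}$ to a function $F\in C_c^\infty(\R^{2m})$. Extend the orthogonal projections $P(x):\R^m\to T_xN$, $x\in N$, to a smooth compactly supported matrix-valued function on $\R^m$. Then
$$K_0(x,y)=F(x,P(x)y)$$
equals $H\circ\Pi$ on $C$.

Take a chart $(x',x'')$ of $\R^m$ in which $N=\{x''=0\}$, with dual coordinates $(y',y'')$. On $C$ we have $K_0=H(x',y')$ and $\lambda=y'\cdot dx'$. So at points of $C$, Hamilton's equations for $K_0$ give $\dot x''=0$, together with Hamilton's equations for $H$ in $(x',y')$. It follows that a chord of $K_0$ which ends in $C$ lies in $C$, and that $\Pi$ maps it to a chord of $H$ with the same action.

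It remains to cut off $K_0$. There is $c>0$ with $|\partial_xK_0|\leq c(1+|y|)$. Let $K=\chi(y)K_0$, where $\chi\in C_c^\infty(\R^m)$ equals $1$ on $\{|y|\leq\ee^c\}$. Then $K$ has compact support. A chord of $K$ starts with $y=0$, and satisfies $|\dot y|\leq c(1+|y|)$ as long as $|y|<\ee^c$. By Gronwall's inequality, $|y|\leq\ee^c-1$ throughout. Hence it is a chord of $K_0$ with the same action. The generating function of $K$ from Lemma \ref{Flat}, restricted to $N\times\R^{2\nu}$, is therefore a generating function for $H$.
\end{proof}

\section{Proofs}

\subsection{Existence of a bounded gradient line}\label{Gradient}

The rigidity in Theorem \ref{Main} comes from the following lemma.

\begin{lemma}\label{Trajectory}
Let $S_s=Q+R_s$, $s\in[0,1]$, be a smooth family of functions on $\R^{2\nu}$, with $|\nabla R_s|\leq M$ and $|\partial_sR_s|\leq M$ for some $M>0$. Let $\ell>0$, and suppose that $\partial_sS_s(\xi)<\ell$ whenever $\nabla S_s(\xi)=0$. Then there are critical points $\xi_0$ of $S_0$ and $\xi_1$ of $S_1$ with
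$$S_1(\xi_1)-S_0(\xi_0)\leq\ell.$$
\end{lemma}

\begin{proof}
On the closed set $\{(s,\xi)\mid\partial_sS_s(\xi)\geq\ell\}$ the gradient $\nabla S_s$ does not vanish. Since $|\nabla S_s(\xi)|\geq|\xi|-M$, its norm on that set is at least some $\delta>0$. With $\kappa=M/\delta^2$ we get
\begin{equation}\label{Slope}
\partial_sS_s-\kappa|\nabla S_s|^2\leq\ell\qquad\text{on all of }[0,1]\times\R^{2\nu}.
\end{equation}
Put $S_s=S_0$ for $s\leq0$ and $S_s=S_1$ for $s\geq1$, and consider the equation $\xi'(s)=-\kappa\nabla S_s(\xi(s))$, that is,
$$u'=-\kappa u-\kappa\,\partial_uR_s,\qquad w'=\kappa w-\kappa\,\partial_wR_s.$$
The right-hand side is continuous, locally Lipschitz in $\xi$, and of linear growth. So solutions exist on $\R$ and depend continuously on their initial values.

We claim that some solution is bounded on $\R$. Fix $T>0$. For $\beta\in\R^\nu$, take the solution with $\xi(-T)=(0,\beta)$. For $|s|\leq T$, variation of constants gives
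\begin{align*}
u(s)&=-\int_{-T}^s\kappa\,\ee^{\kappa(t-s)}\,\partial_uR_t(\xi(t))\,dt,\\
w(s)-\ee^{\kappa(s-T)}w(T)&=\int_s^T\kappa\,\ee^{\kappa(s-t)}\,\partial_wR_t(\xi(t))\,dt.
\end{align*}
Both integrals have norm at most $M$. Taking $s=-T$, we see that the continuous map
$$\beta\longmapsto\beta-\ee^{-2\kappa T}w(T)$$
sends $\R^\nu$ into the closed ball of radius $M$. By Brouwer's theorem it has a fixed point. The corresponding solution $\xi^T$ has $w(T)=0$, so it satisfies $|u|,|w|\leq M$ on $[-T,T]$. Choose $T_j\to\infty$ such that $\xi^{T_j}(0)$ converges. The solution $\xi$ whose value at $0$ is this limit satisfies $|u|,|w|\leq M$ on $\R$, which proves the claim.

The function $E(s)=S_s(\xi(s))$ is bounded, and $E(1)-E(0)\leq\ell$ by \eqref{Slope}. For $s>1$ we have $E'=-\kappa|\nabla S_1(\xi)|^2$. Thus there are $s_j\to+\infty$ with $\nabla S_1(\xi(s_j))\to0$, and a subsequence of $\xi(s_j)$ converges to a critical point $\xi_1$ of $S_1$ with $S_1(\xi_1)\leq E(1)$. In the same way, letting $s\to-\infty$, we find a critical point $\xi_0$ of $S_0$ with $S_0(\xi_0)\geq E(0)$. Hence $S_1(\xi_1)-S_0(\xi_0)\leq\ell$.
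\end{proof}

\subsection{Proofs of Propositions \ref{Actions} and \ref{Packing}}\label{PropProofs}

\begin{proof}[Proof of Proposition \ref{Actions}]
Let $\sigma:[0,1]\to N$ be a shortest geodesic from $q_0$ to $q_1$, so that $\|\sigma'\|_g=\ell:=d_g(q_0,q_1)$. Let $S$ be a generating function for $H$, given by Lemma \ref{Closed}, and put $S_s(\xi)=S(\sigma(s),\xi)$. If $\nabla S_s(\xi)=0$, then $\partial_qS(\sigma(s),\xi)$ is the endpoint $p$ of a chord. The flow of $H$ preserves $D^*N$, so $\|p\|_g<1$ and
$$\partial_sS_s(\xi)=p(\sigma'(s))<\ell.$$
Thus Lemma \ref{Trajectory} applies. The critical values $S_i(\xi_i)$ which it provides are actions of chords $z_i$ ending on $T^*_{q_i}N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Packing}]
Fix $0<c_i<\pi r_i^2/4$ for $i=0,1$. Since $c_i<\frac\pi2\cdot\frac{r_i^2}2$, there is a smooth function $h_i:[0,\infty)\to\R$ with compact support in $[0,r_i^2/2)$ such that
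$$h_i(0)=(-1)^ic_i\qquad\text{and}\qquad|h_i'|<\pi/2.$$
Define $H(e_i(\zeta))=h_i(|\zeta|^2/2)$ for $\zeta\in B^{2n}(r_i)$, and $H=0$ outside the two balls. Then $H$ is smooth with compact support in $D^*N$. Its flow preserves each ball and fixes every other point.

Let $z$ be a chord of $H$ which ends on $T^*_{q_i}N$. We show that $z$ is the constant chord at $q_i$. If $z$ were outside the balls, it would be constant, hence equal to the point $q_i$ of $N\cap T^*_{q_i}N$. But $q_i$ is inside a ball. So $z$ lies in the image of some $e_j$. It starts on the real part, and therefore
$$e_j^{-1}(z(t))=(x\cos\vartheta t,\,-x\sin\vartheta t),\qquad\vartheta=h_j'(|x|^2/2),$$
for some $x\in\R^n$. It ends on the imaginary part, so $x\cos\vartheta=0$. As $|\vartheta|<\pi/2$, this forces $x=0$. Thus $z$ is constant at $q_j$, and $j=i$.

The chords of Proposition \ref{Actions} must therefore be the constant ones, with actions $\A_H(z_0)=-H(q_0)=-c_0$ and $\A_H(z_1)=-H(q_1)=c_1$. We conclude that $c_0+c_1\leq d_g(q_0,q_1)$. Now let $c_i\to\pi r_i^2/4$.
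\end{proof}

\begin{remark}
The metric entered only through the inequality $p(\sigma'(s))<\ell$. So let $\sigma:[0,1]\to N$ be any smooth path from $q_0$ to $q_1$, and suppose that this inequality holds for all $s$ and all $p\in\W\cap T^*_{\sigma(s)}N$. The same proof gives $\pi r_0^2+\pi r_1^2\leq4\ell$ for adapted embeddings into $\W$, whatever the shape of $\W$ over the rest of $N$.
\end{remark}

\subsection{Proof of Theorem \ref{Main}}\label{MainProof}

Write $\rho=\rho_{D^*N}$. For the lower bound we use the radial embedding of \cite{Br23}, and include its verification.

\begin{lemma}\label{Lower}
For every $\theta\in(0,1)$ there is $\delta>0$ such that $\rho(q_0,q_1)\geq\theta\,d_g(q_0,q_1)$ whenever $d_g(q_0,q_1)<\delta$.
\end{lemma}

\begin{proof}
The derivative of $\exp_q$ at $0$ is the identity and $N$ is compact. So there is $\delta>0$, smaller than the injectivity radius, such that $\|D\exp_q(x)v\|_g\geq\theta\|v\|_g$ for all $q\in N$ and all $x,v\in T_qN$ with $\|x\|_g<\delta$. Suppose that $0<\ell:=d_g(q_0,q_1)<\delta$, and define $r$ by $\pi r^2=2\theta\ell$.

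Put $f(t)=\int_0^t\sqrt{r^2-s^2}\,ds$, so that $f(r)=\pi r^2/4=\theta\ell/2$. The smooth map
$$\varphi(x)=x\int_0^1\sqrt{r^2-s^2|x|^2}\,ds,$$
which equals $f(|x|)\,x/|x|$ for $x\neq0$, is a bijection from $B^n(r)$ to $B^n(\theta\ell/2)$. Its derivative multiplies radial vectors by $f'(|x|)$, and vectors orthogonal to them by $f(|x|)/|x|$. The second factor is at least the first, since $f'$ is decreasing. Hence $|D\varphi(x)v|\geq\sqrt{r^2-|x|^2}\,|v|$.

Identify $T_{q_i}N$ isometrically with $\R^n$, and put $\psi_i(x)=\exp_{q_i}(\varphi(x)/\theta)$. This is a diffeomorphism from $B^n(r)$ onto the open metric ball of radius $\ell/2$ about $q_i$, and $\|D\psi_i(x)v\|_g\geq\sqrt{r^2-|x|^2}\,|v|$. Its cotangent lift
$$e_i(x,y)=y\circ D\psi_i(x)^{-1}\in T^*_{\psi_i(x)}N$$
is a symplectic embedding, and $\|e_i(x,y)\|_g\leq|y|/\sqrt{r^2-|x|^2}<1$ on $B^{2n}(r)$. We have $e_i^{-1}(N)=\{y=0\}$ and $e_i^{-1}(T^*_{q_i}N)=\{x=0\}$, and the two metric balls are disjoint. So $e_0\sqcup e_1$ is an embedding into $D^*N$ adapted to $(q_0,q_1)$, and $\rho(q_0,q_1)\geq\pi r^2/2=\theta\ell$.
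\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Put $L_g(\gamma)=\int_a^b\|\gamma'(t)\|_g\,dt$. The sums $\sum d_g(\gamma(t_i),\gamma(t_{i+1}))$ are at most $L_g(\gamma)$, and they converge to $L_g(\gamma)$ as the mesh of the partition tends to zero. Proposition \ref{Packing} with $r_0=r_1$ gives $\rho\leq d_g$, so $L_\rho(\gamma)\leq L_g(\gamma)$.

Conversely, fix $\theta\in(0,1)$. Since $\gamma$ is uniformly continuous, Lemma \ref{Lower} shows that every sufficiently fine partition satisfies
$$L_\rho(\gamma)\geq\sum\rho(\gamma(t_i),\gamma(t_{i+1}))\geq\theta\sum d_g(\gamma(t_i),\gamma(t_{i+1})).$$
Letting the mesh tend to zero, and then $\theta\to1$, we obtain $L_\rho(\gamma)\geq L_g(\gamma)$.
\end{proof}

\end{document}
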